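\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmfat}{Theorem \ref{thm:fat}}
\newtheorem*{thmsimple}{Theorem \ref{thm:simple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
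\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Universality of Hilbert functions of fat points in $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which functions are bi-graded Hilbert functions of fat points of equal multiplicity in $\PP^1\times\PP^1$, when no assumption is made on the support. We prove that, for every multiplicity, this problem encodes an arbitrary system of polynomial equations with integer coefficients. Our tools are the Horace method, Abel's theorem on curves of bi-degree $(2,2)$, and von Staudt's calculus of involutions. For simple points we obtain a negative answer to the long-standing problem of finding a Macaulay-type classification. The list of Hilbert functions depends on the characteristic, recognizing its members is NP-hard, and over $\QQ$ the recognition problem is equivalent to Hilbert's tenth problem for $\QQ$.
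\end{abstract}

\maketitle

\section{Introduction}

The Hilbert functions of finite sets of points in $\PP^n$ were classified by A.V.~Geramita, P.~Maroscia and L.G.~Roberts \cite{GMR83}. They are the eventually constant functions whose first difference satisfies Macaulay's inequalities. This criterion is easy to check, and it is the same over all infinite fields.

The corresponding problem in $\PP^1\times\PP^1$ goes back to S.~Giuffrida, R.~Maggioni and A.~Ragusa \cite{GMR92}, who gave necessary conditions and solved the arithmetically Cohen--Macaulay case. The eventual behaviour of the rows and columns of the Hilbert function was determined by A.~Van Tuyl \cite{VT02} and, for fat points, by E.~Guardo and A.~Van Tuyl \cite{GVT04}. G.~Favacchio \cite{Fa20} classified the Hilbert functions of arbitrary bi-graded quotients of the coordinate ring. For points the classification has remained open, even in the reduced case; see the book \cite{GVT15}.

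E.~Carlini, M.V.~Catalisano and A.~Oneto \cite{CCO} ask for the Hilbert function of a scheme of fat points of equal multiplicity $m$. For general support, they compute it when one entry of the bi-degree is at most $m$, and in every bi-degree when $m=3$; see also \cite{La02,Le08,Du09}. The SHGH Conjecture predicts a single combinatorial answer for general support. That conjecture is not implied by the recent proof of Nagata's conjecture \cite{OAI26,Te26}, and we do not settle it here. We treat the other half of the question, in which the support is arbitrary, and we show that there the situation is as complicated as it can be.

\subsubsection*{Formulation of the problem and main results.}
Let $K$ be an infinite field and let $S=K[x_0,x_1;y_0,y_1]$ be the bi-graded coordinate ring of $\PP^1\times\PP^1$.

\begin{definition}
Let $Z=\{P_1,\ldots,P_s\}$ be a set of distinct $K$-rational points of $\PP^1\times\PP^1$, with ideals $\wp_1,\ldots,\wp_s$. We write $mZ$ for the scheme $\XX$ with ideal $I_\XX=\wp_1^m\cap\ldots\cap\wp_s^m$. Its {\it Hilbert function} is $\HF_\XX(i,j)=\dim_K(S/I_\XX)_{(i,j)}$.
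\end{definition}

\begin{center}
{\sc Question.} {\it Fix $m\geq1$. Which functions on $\NN^2$ are of the form $\HF_{mZ}$?}
\end{center}

\smallskip
Our first result holds for every multiplicity and involves finitely many bi-degrees.

\begin{thmfat}
Let $m\geq1$ and let $\caE$ be a finite system of polynomial equations with integer coefficients. In time polynomial in $m$ and in the size of $\caE$, one can construct an integer $s$, a finite set $W\subset\NN^2$ and a function $h\colon W\to\ZZ$ such that, for every infinite field $K$, the following are equivalent:
\begin{enumerate}
\item $\caE$ has a solution in $K$;
\item there is a set $Z$ of $s$ points in $(\PP^1\times\PP^1)(K)$ with $\HF_{mZ}=h$ on $W$.
\end{enumerate}
\end{thmfat}

For simple points we can prescribe the whole Hilbert function. The rows and columns of $\HF_\XX$ are constant from the index $\deg\XX$ on \cite{GMR92}. So the Hilbert function of $s$ simple points is determined by its {\it table}, that is, by its restriction to $\{0,\ldots,s\}^2$.

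\begin{thmsimple}
Let $\caE$ be a finite system of polynomial equations with integer coefficients. In polynomial time, one can construct an integer $s$ and a table $H$ such that, for every infinite field $K$, the system $\caE$ has a solution in $K$ if and only if $H$ is the Hilbert function of a set of $s$ points in $(\PP^1\times\PP^1)(K)$.
\end{thmsimple}

Hence the theorem of \cite{GMR83} has no analogue in $\PP^1\times\PP^1$, in three precise senses (Corollaries \ref{cor:char}, \ref{cor:NP} and \ref{cor:Q}).
\begin{itemize}
\item No criterion is independent of the field, even among algebraically closed fields.
\item Over any fixed infinite field, no criterion can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.
\item Over $\QQ$, any algorithmic criterion would decide which varieties have a rational point.
\end{itemize}

\begin{remark}
These are universality theorems in the sense of N.~Mn\"ev \cite{Mn88}. The encoding of arithmetic by involutions of a line is due to von Staudt, and the use of free parameters to keep auxiliary points apart is standard; see \cite{LV13}. The closest result we know is that of D.~Erman \cite{Er12}, who finds all singularity types on Hilbert function strata of Hilbert schemes of points of affine spaces. Our statements concern reduced supports on one fixed surface, and they concern {\it non-emptiness}. We must therefore control every configuration with the given Hilbert function, and not only those near a given one. Removing curves one at a time is the Horace method \cite{Hi85}, used here in the spirit of \cite{CHT11}. That Hilbert functions detect linear equivalence on curves of genus one is familiar from the work of B.~Harbourne \cite{Ha85}.
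\end{remark}

\subsubsection*{Structure of the paper.}
Section \ref{sec:tools} translates polynomial equations into conditions on points of $\PP^1$ and collects the tools. Section \ref{sec:fat} proves Theorem \ref{thm:fat}. Section \ref{sec:simple} proves Theorem \ref{thm:simple} and the corollaries. The Appendix treats the other multiprojective spaces.

\section{Approach and tools}\label{sec:tools}

We store the unknowns in the positions of some vertical lines, each carrying many points. Every equation is tested by a curve $D$ of bi-degree $(2,2)$, which also carries many points. As the bi-degree grows, the vertical lines leave the base locus one after another, and each of them releases at most one point onto $D$. In the bi-degrees where $D$ is about to enter the base locus, the Hilbert function tells whether a certain line bundle on $D$ is trivial. Comparing these bi-degrees forces a relation among the lines.

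\begin{notation}
{\it Vertical} lines have bi-degree $(1,0)$ and {\it horizontal} lines have bi-degree $(0,1)$. If $L=(i,j)$ and $C$ has bi-degree $(a,b)$, then $L\cdot C=ib+ja$ and $|L|=i+j$. We put $t_+=\max\{t,0\}$ and
$$\delta_\XX(L)=\deg\XX-\HF_\XX(L)=h^1(\caI_\XX(L)),\qquad L\in\NN^2.$$
Hilbert functions do not change under field extension, so irreducible components are always taken over $\overline K$.
\end{notation}

\subsection{Systems of involutions}

\begin{definition}
A {\it system of involutions} consists of labels $1,\ldots,n$ and of $k\geq1$ increasing sextuples of labels $\beta_1<\beta_1'<\beta_2<\beta_2'<\beta_3<\beta_3'$. The sets $\{\beta_r,\beta_r'\}$ are the {\it pairs} of the sextuple. A {\it realization} over $K$ is a list of distinct points $p_1,\ldots,p_n\in\PP^1(K)$ such that, for each sextuple, some element of $\PGL_2(K)$ exchanges $p_{\beta_r}$ and $p_{\beta'_r}$ for $r=1,2,3$.
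\end{definition}

The projectivities exchanging $0$ and $\infty$ are the involutions $x\mapsto c/x$, and such a map exchanges $a$ and $b$ exactly when $ab=c$. This proves the following.

\begin{lemma}\label{lem:inv}
Two disjoint pairs of distinct points of $\PP^1(K)$ are exchanged by a unique projectivity, which is an involution. It exchanges a third disjoint pair if and only if the three binary quadrics vanishing on the pairs are linearly dependent.
\end{lemma}

\begin{proposition}\label{prop:staudt}
From a finite system $\caE$ of polynomial equations over $\ZZ$ one can construct, in polynomial time, a system of involutions which is realizable over an infinite field $K$ if and only if $\caE$ has a solution in $K$.
\end{proposition}

\begin{proof}
{\it Step 1: avoiding $0$ and $1$.} By naming intermediate results, we may assume that $\caE$ is non-empty and that its equations have the form $\xi_a+\xi_b=\xi_c$, $\xi_a\xi_b=\xi_c$ or $\xi_a=1$. We replace $\caE$ by a system $\caE'$ whose unknowns range over $K\setminus\{0,1\}$ and whose equations have the form $uv=z$ or $u+v=1$. In such a system we can also impose $u+v=z$, by means of new unknowns $u',v'$ with $zu'=u$, $zv'=v$ and $u'+v'=1$.

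Take unknowns $t,t'$, and an unknown $X_a$ standing for $\xi_a+t$. The three kinds of equations become
\begin{gather*}
t'+X_a+X_b=t'+X_c+t,\qquad t'+X_aX_b+t^2+t=t'+tX_a+tX_b+X_c,\\
U_a+X_a=1\quad\text{and}\quad t'+U_a+t=t'.
\end{gather*}
We introduce an unknown for each product and for each partial sum, read from the left. A solution of $\caE'$ gives the solution $\xi_a=X_a-t$ of $\caE$. Conversely, given a solution of $\caE$, the quantities $t,t',X_a,U_a$, the products and the partial sums are non-constant polynomials in $t,t'$. So they avoid $0$ and $1$ for general $t,t'\in K$.

\smallskip
{\it Step 2: cross-ratios.} To each unknown $u$ of $\caE'$ we attach a block of four labels, meant to be projectively equivalent to $(\infty,0,1,u)$.

To an equation $uv=z$ we attach a block of five labels, meant to be $(\infty,0,1,u,z)$. We require its quadruples in positions $1234$, $1235$, $1245$ to be projectively equivalent to the blocks of $u$, $z$, $v$, respectively. To an equation $u+v=1$ we attach a block of four labels. We require its quadruples in positions $1234$, $1324$ to be projectively equivalent to the blocks of $u$, $v$.

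If distinct points satisfy these requirements, then their cross-ratios solve $\caE'$. Conversely, a solution of $\caE'$ gives such points, after moving each block by its own general projectivity.

\smallskip
{\it Step 3: involutions.} Each requirement says that $(a_1,\ldots,a_4)$ is projectively equivalent to $(b_1,\ldots,b_4)$, for eight distinct labels. For each requirement we add labels $r_1<\ldots<r_8$, placed before all blocks, and labels $c_1,\ldots,c_4$, placed after all blocks. We impose the sextuples
$$(r_1,r_2,r_3,r_4,a_\nu,c_\nu),\qquad(r_5,r_6,r_7,r_8,b_\nu,c_\nu),\qquad\nu=1,\ldots,4.$$
We use the same symbols for labels and for points. In a realization, Lemma \ref{lem:inv} gives involutions $\tau,\tau'$ with $\tau(a_\nu)=c_\nu=\tau'(b_\nu)$ for all $\nu$, so the requirement holds.

Conversely, suppose that $g(a_\nu)=b_\nu$ for all $\nu$. Consider the line $\Lambda$ in the projective space of $2\times2$ matrices defined by $\operatorname{tr}\tau=\operatorname{tr}g\tau=0$. Fix $\nu$ and choose coordinates with $a_\nu=0$ and $b_\nu=\infty$. Then
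$$g=\begin{pmatrix}g_1&g_2\\g_3&0\end{pmatrix},\qquad\tau=\begin{pmatrix}u&v\\z&-u\end{pmatrix},\qquad g_1u+g_2z+g_3v=0,\qquad g_2g_3\neq0.$$
Thus $(u:v)$ is a coordinate on $\Lambda$, the determinant does not vanish identically on $\Lambda$, and $\tau(a_\nu)=-v/u$ is non-constant. For general $\tau\in\Lambda(K)$, the four points $c_\nu=\tau(a_\nu)$ therefore differ from all the points chosen so far. The maps $\tau$ and $\tau'=g\tau$ are traceless, hence involutions, and $\tau'(c_\nu)=b_\nu$. We finish by choosing two general pairs exchanged by $\tau$, and two general pairs exchanged by $\tau'$.
\end{proof}

\subsection{Lemmata}
Call a curve $D\subset\PP^1\times\PP^1$ {\it admissible} if it is reduced, has bi-degree $(2,2)$ and contains no vertical or horizontal line. It is either irreducible or the union of two smooth curves of bi-degree $(1,1)$. It has $\chi(\caO_D)=0$ and trivial dualizing sheaf. We put $\eta=\caO_D(1,-1)$, which has degree zero on each component.

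\begin{lemma}\label{lem:admissible}
Let $D$ be admissible.
\begin{enumerate}
\item The bundle $\eta$ is non-trivial. The effective divisors in the classes $\caO_D(0,1)$ and $\caO_D(1,0)$ are cut out by horizontal and by vertical lines, respectively.
\item If $\eta^2$ is trivial, the binary quadrics in $x_0,x_1$ obtained by restricting the equation of $D$ to horizontal lines span a space of dimension at most two.
\item Let $\caF=\caI_{Y,D}(L)$ with $Y\subset D$ finite. If $\chi(\caF)=0$, $h^0(\caF)>0$ and $h^0(\caF\otimes\eta)=0$, then $\caF\cong\caO_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the sequences $0\to\caO(a-2,b-2)\to\caO(a,b)\to\caO_D(a,b)\to0$. For $(a,b)=(1,-1)$, $(0,1)$, $(1,0)$ the first term has no cohomology, which gives (1).

For $(a,b)=(2,-2)$, the space $H^0(\eta^2)$ is the kernel of the map $H^1(\caO(0,-4))\to H^1(\caO(2,-2))$. If $D$ has equation $\sum_{e=0}^2q_e(x)y_0^ey_1^{2-e}$, this map sends a basis to $q_0,q_1,q_2$. This gives (2).

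For (3), take a non-zero map $\caO_D\to\caF$. If it is injective, its cokernel has finite length $\chi(\caF)-\chi(\caO_D)=0$. Otherwise $D$ is reducible and the image is $\caO_C$ for a component $C\cong\PP^1$. Then $\caO_C\cong\caO_C\otimes\eta\subset\caF\otimes\eta$, against the hypothesis.
\end{proof}

\begin{lemma}\label{lem:reducible}
Let $D=C+C'$ be admissible and reducible, and let $\caM$ be a line bundle of degrees $(e,e')$ on $C,C'$.
\begin{enumerate}
\item If $(e,e')=(0,0)$, then $h^0(\caM)$ is $1$ if $\caM$ is trivial and $0$ otherwise.
\item If $(e,e')\neq(0,0)$, then $h^0(\caM)$ depends only on $(e,e')$. It equals $(e+e')_+$ if moreover $|e-e'|\leq1$.
\item If $(e,e')=(1,0)$, then $\caM\cong\caO_D(Q)$ for a unique point $Q\in C\setminus C'$. This point is $K$-rational if $C$, $C'$ and $\caM$ are defined over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections vanishing on $C$ are the sections of a bundle of degree $e'-2$ on $C'$, and symmetrically. This gives (1). It also gives $h^0(\caM)=(e'-1)_+$ if $e<0$, and $h^0(\caM)=(e-1)_+$ if $e'<0$. In the remaining cases of (2), Serre duality gives $h^0(\caM)=e+e'$. In (3), the section is unique up to a scalar and is not identically zero on $C'$. So it has no zero on $C'$ and one zero on $C$.
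\end{proof}

\begin{lemma}\label{lem:rado}
Let $Z^0$ be a finite set and let $\mathcal C$ be a finite set of irreducible curves. Let $Z$ be obtained from $Z^0$ by adding $\nu_C$ general points on each $C\in\mathcal C$. Then
$$\dim(I_Z)_L=\max_{\Sigma\subset\mathcal C}\Big\{\dim(I_{Z^0\setminus\Sigma})_{L-\deg\Sigma}-\sum_{C\notin\Sigma}\nu_C\Big\},$$
where $\Sigma$ also denotes the union of its members and $\deg\Sigma$ is the bi-degree of this union.
\end{lemma}

\begin{proof}
Rado's theorem \cite[Section 11.2]{Ox11} says that the largest rank of a system of representatives of sets of vectors $A_1,\ldots,A_N$ is $\min_J\{\operatorname{rank}\bigcup_{\nu\in J}A_\nu+N-|J|\}$. Apply it to the sets of evaluation functionals on $(I_{Z^0})_L$ at the points of $C$, each set repeated $\nu_C$ times. Attaining the largest rank is an open condition.
\end{proof}

\subsection{Horace method}
For a curve $G$ we have the residual exact sequence
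\begin{equation}\label{eq:res}
0\to\caI_{\Res_G\XX}(L-G)\to\caI_\XX(L)\to\caI_{\XX\cap G,G}(L)\to0.
\end{equation}
Taking the residue lowers the multiplicity of each fat point by the multiplicity of $G$ at that point, stopping at zero. We set
$$\varphi_G(L)=-\chi(\caI_{\XX\cap G,G}(L)).$$
This is an affine function of $L$ with linear part $-L\cdot G$. If $\XX=mZ$ and $C$ is irreducible, we put $n_C=|Z\cap C|$ and we call $e_C(L)=mn_C-L\cdot C$ the {\it excess} of $C$.

\begin{lemma}\label{lem:horace}
Let $\XX=mZ$, where $Z$ lies on a reduced curve $\Gamma$ with $|\deg\Gamma|\leq d$, and put $E=4m^2d^3$. Let $L=(i,j)$ with $i,j\geq md$, and assume that
\begin{equation}\label{eq:hyp}
L\cdot C-(m-1)n_C\geq E\quad\text{for every component }C\text{ of }\Gamma.
\end{equation}
\begin{enumerate}
\item We have $\big|\delta_\XX(L)-\sum_Ce_C(L)_+\big|\leq E$.
\item Write $\Gamma=G+D+G^*$, where some summands may be empty. Suppose that $e_C(L)\geq E$ on the components of $G$, and $e_C(L)\leq-E$ on those of $G^*$. Put $\caF=\caI_{Y,D}(L-G)$, with $Y=\Res_G(\XX)\cap D$. Then
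$$\delta_\XX(L)=\varphi_G(L)+h^1(\caF),\qquad\chi(\caF)=\varphi_G(L)-\varphi_{G+D}(L).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:res} to the components of $\Gamma$ in any order, and repeat this for $m$ rounds. We obtain a filtration of $\caI_\XX(L)$. Its last piece is $\caO(L-m\Gamma)$, which has no higher cohomology. The other pieces are torsion-free sheaves of rank one on the components. No sheaf in the filtration has $H^2$.

The curve $\Gamma$ has at most $d$ components and at most $d^2$ singular points. Each component $C$ has arithmetic genus $g\leq d^2$ and satisfies $\Gamma\cdot C\leq d^2$. Hence the piece on $C$ in round $r+1$ has
$$\big|\chi-\big(L\cdot C-(m-r)n_C\big)\big|\leq3m^2d^2.$$
A torsion-free sheaf of rank one on $C$ has $h^0=0$ if $\chi\leq-g$, and $h^1=0$ if $\chi\geq g$. In all cases it has $h^1\leq(-\chi)_++g$. By \eqref{eq:hyp}, the pieces after the first round have no $H^1$.

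Summing $h^1$ over the first round gives the upper bound in (1). For the lower bound, let $G_0$ be the union of the components of positive excess, and remove these first. Then $\delta_\XX(L)\geq h^1(\caI_{\XX\cap G_0,G_0}(L))\geq\varphi_{G_0}(L)$, and $\varphi_{G_0}(L)$ is the sum of $-\chi$ over the corresponding pieces.

For (2), remove first $G$, then $D$ and then $G^*$. The first-round pieces on $G$ have no $H^0$, so $\delta_\XX(L)=\varphi_G(L)+h^1(\caI_{\Res_G\XX}(L-G))$. The pieces after $D$ have no $H^1$, so the last term is $h^1(\caF)$. The formula for $\chi(\caF)$ follows from additivity.
\end{proof}

\section{Points of any multiplicity}\label{sec:fat}

Fix $m\geq1$ and a system of involutions with $n$ labels and $k$ sextuples. Put
\begin{gather*}
A=n+3k,\qquad B=3k,\qquad d=m(A+B),\qquad E=4m^2d^3,\\
\rho=160E,\qquad w=(n+k+2)\rho,\qquad M=8mw,\qquad T_l=2M+l\rho.
\end{gather*}
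Our configurations will lie on a curve of bi-degree $(A,B)$ with the following components, where $1\leq\alpha\leq n$ and $1\leq l\leq k$.
\begin{center}
\begin{tabular}{c|cccc}
component & $V_\alpha$ & $U_l$ & $R_l$ & $C_l$, $C'_l$\\\hline
bi-degree & $(1,0)$ & $(1,0)$ & $(0,1)$ & $(1,1)$\\
number of points & $(M+\alpha\rho)/m$ & $l\rho/m$ & $l\rho/m$ & $T_l/m$ each
\end{tabular}
\end{center}
Exactly $8k$ points will lie on two components. Accordingly, we let $s$ be the sum of the numbers of points over all components, minus $8k$.

\subsection{The function $h$}
The following definitions use only the system of involutions, whether or not it is realizable. For $0\leq\alpha\leq n$ and $0\leq l\leq k$, put
$$j_\alpha=M+(\alpha+\tfrac12)\rho,\qquad\sigma_l=T_l+\tfrac12\rho,\qquad\gamma_{\alpha,l}=\big(n-\alpha+2(k-l),\,2(k-l)\big).$$
For $l\geq1$, let $t_{\alpha,l}$ be the number of labels of the $l$-th sextuple that exceed $\alpha$. For $L=(i,j)$, define
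\begin{align*}
\chi_{\alpha,l}(L)&=2|L|-2|\gamma_{\alpha,l}|-2T_l+t_{\alpha,l},\\
\varphi_{\alpha,l}(L)&=\sum_{\beta=\alpha+1}^n(M+\beta\rho-j-1)-\sum_{l'>l}\chi_{\alpha,l'}(L),\\
\varepsilon_{\alpha,l}(L)&=\begin{cases}1&\text{if $t_{\alpha,l}$ is even and }L-\gamma_{\alpha,l}-(T_l,-t_{\alpha,l}/2)\in\ZZ\cdot(2,-2),\\0&\text{otherwise.}\end{cases}
\end{align*}
The linear part of $\varphi_{\alpha,l}$ is $-L\cdot\gamma_{\alpha,l}$. Moreover $\chi_{\alpha,l}(L)$ differs from $2(|L|-T_l)$ by at most $E$, and it vanishes whenever $\varepsilon_{\alpha,l}(L)=1$.

Let $W_\alpha$ be the set of bi-degrees with $|j-j_\alpha|\leq\rho/4$ and $2M\leq|L|\leq2M+(k+1)\rho$. On $W_\alpha$ we have $i\geq M-w+\rho$ and $j\geq M$, and we define
$$\delta(L)=\varphi_{\alpha,k}(L)+\sum_{l=1}^k\Big(\big(-\chi_{\alpha,l}(L)\big)_++\varepsilon_{\alpha,l}(L)\Big).$$
Thus, for $L\in W_\alpha$,
\begin{align}
\delta(L)&=\varphi_{\alpha,l}(L)&&\text{if }\big||L|-\sigma_l\big|\leq\rho/4,\label{eq:chamber}\\
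\delta(L)&=\varphi_{\alpha,l}(L)+\big(-\chi_{\alpha,l}(L)\big)_++\varepsilon_{\alpha,l}(L)&&\text{if }\sigma_{l-1}\leq|L|\leq\sigma_l.\label{eq:wall}
\end{align}
Finally, put $L^*=(M-w,M+3w)$ and $W=W_0\cup\ldots\cup W_n\cup\{L^*,(mA,mB)\}$, and define
$$h=s\tbinom{m+1}2-\delta\ \text{ on each }W_\alpha,\qquad h(L^*)=s\tbinom{m+1}2,\qquad h(mA,mB)=(mA+1)(mB+1)-1.$$

\subsection{From a realization to a set of points}\label{sec:construction}
Let $p_1,\ldots,p_n$ be a realization over $K$, and let $\tau_l$ be the involution of the $l$-th sextuple. Let $V_\alpha$ be the vertical line over $p_\alpha$. Choose general $g_1,\ldots,g_k\in\PGL_2(K)$. Let $C_l$ and $C_l'$ be the graphs of $g_l$ and $g_l\tau_l$, and put $D_l=C_l+C'_l$.

If $\pi\colon\PP^1\to\PP^1$ is the quotient by $\tau_l$, then $D_l$ has equation $\pi(x)=\pi(g_l^{-1}y)$. Hence $\caO_{D_l}(2,0)\cong\caO_{D_l}(0,2)$. By Lemma \ref{lem:admissible}(1), the bundle $\eta$ has order exactly two on $D_l$. The set $Z$ consists of the following points.

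\begin{enumerate}
\item[(a)] For each pair $\beta<\beta'$ of the $l$-th sextuple, we take the {\it marked points}
$$P_{l,\beta}=(p_\beta,g_lp_\beta)\in V_\beta\cap C_l,\qquad P_{l,\beta'}=(p_{\beta'},g_lp_\beta)\in V_{\beta'}\cap C'_l.$$
They are smooth points of $D_l$, and $\caO_{D_l}(P_{l,\beta}+P_{l,\beta'})\cong\caO_{D_l}(0,1)$.
\item[(b)] We add points until each of $C_l$ and $C_l'$ has $T_l/m$ of them. We choose them general subject to the condition
\begin{equation}\label{eq:abel}
\caO_{D_l}(Z\cap D_l)\cong\caO_{D_l}(T_l/m,0).
\end{equation}
We single out two of the new points on $C_l$ and call them $Q_l$ and $Q'_l$. We let $U_l$ be the vertical line through $Q_l$, and $R_l$ the horizontal line through $Q'_l$.
\item[(c)] We add general points on $V_\alpha$, $U_l$ and $R_l$ until each line has the number of points shown above.
\end{enumerate}
By Lemma \ref{lem:reducible}(3), condition \eqref{eq:abel} determines any one of the points in (b) rationally in terms of the others, and these others are unconstrained. So the choices form an irreducible $K$-rational variety, and general choices can be made over $K$. For such choices, no point lies on a component other than those stated. Also, two points of $Z\cap(D_1\cup\ldots\cup D_k)$ lie on the same horizontal line only if they form a marked pair. We call $Z$ a {\it model} of the realization.

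\begin{proposition}\label{prop:model}
If $Z$ is a model, then $\HF_{mZ}=h$ on $W$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the union of the components. Each component carries more than $d$ points lying on no other component. By B\'ezout's theorem, a form of bi-degree $(mA,mB)$ vanishing on $mZ$ contains each component $m$ times. So it is the equation of $m\Gamma$, up to a scalar. This gives the value at $(mA,mB)$.

Condition \eqref{eq:hyp} holds at all other points of $W$, since $mn_C\leq(M+w)|\deg C|$ and $i,j\geq M-w$. At $L^*$ every excess is at most $-E$, so $\delta_{mZ}(L^*)=0$ by Lemma \ref{lem:horace}(2).

Let $L\in W_\alpha$ and choose $l\geq1$ with $T_l$ nearest to $|L|$. Lemma \ref{lem:horace}(2) applies with $D=D_l$ and
$$G=G_{\alpha,l}=V_{\alpha+1}+\ldots+V_n+D_{l+1}+\ldots+D_k,$$
which has bi-degree $\gamma_{\alpha,l}$. The scheme $Y$ is the divisor $m(Z\cap D_l)-\sum_{\beta>\alpha}P_{l,\beta}$, of degree $2T_l-t_{\alpha,l}$. Hence $\chi(\caF)=\chi_{\alpha,l}(L)$. The same computation for the indices $l'>l$ gives $\varphi_G=\varphi_{\alpha,l}$.

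If $t_{\alpha,l}$ is odd, the two degrees of $\caF$ differ by one. If $t_{\alpha,l}$ is even, the subtracted points form complete pairs, because the pairs of a sextuple are not interlaced. Then \eqref{eq:abel} gives
$$\caF\cong\caO_{D_l}\big(L-\gamma_{\alpha,l}-(T_l,-t_{\alpha,l}/2)\big).$$
In both cases Lemma \ref{lem:reducible} gives $h^1(\caF)=(-\chi_{\alpha,l}(L))_++\varepsilon_{\alpha,l}(L)$. Therefore $\delta_{mZ}(L)=\delta(L)$.
\end{proof}

\subsection{From a set of points to a realization}

\begin{proposition}\label{prop:converse}
Let $Z$ be any set of $s$ points in $(\PP^1\times\PP^1)(K)$ with $\HF_{mZ}=h$ on $W$. Then the system of involutions is realizable over $K$.
\end{proposition}

\begin{proof}
Put $\XX=mZ$. In this proof, the curves $\Gamma$, $V_\alpha$, $D_l$ and $G_{\alpha,l}$ are constructed from $Z$.

\smallskip
{\it Step 1: a curve containing $Z$.} The value $h(mA,mB)$ shows that $Z$ lies on a reduced curve $\Gamma$ with $|\deg\Gamma|\leq d$. Let $C$ be a component of $\Gamma$. Since $\delta_\XX(L^*)=0$, the scheme $\XX\cap C$ imposes independent conditions in bi-degree $L^*$. Hence
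\begin{equation}\label{eq:bound}
mn_C\leq\deg(\XX\cap C)\leq L^*\cdot C+1\leq(M+3w+1)|\deg C|.
\end{equation}
For $i,j\geq M-w$ we get $L\cdot C-(m-1)n_C\geq M/m-4w-1\geq E$. So Lemma \ref{lem:horace} applies on every $W_\alpha$. If $C$ is a horizontal line, \eqref{eq:bound} gives $mn_C\leq M-w+1$. Thus horizontal lines have negative excess on every $W_\alpha$.

\smallskip
{\it Step 2: the components of positive excess.} Let $L_{\alpha,l}=(\sigma_l-j_\alpha,j_\alpha)$ and $v=(\rho/8,\rho/8)$. By \eqref{eq:chamber},
$$\delta(L_{\alpha,l}+v)+\delta(L_{\alpha,l}-v)-2\delta(L_{\alpha,l})=0.$$
By Lemma \ref{lem:horace}(1), the same second difference of $\sum_C(e_C)_+$ is at most $4E$. The contribution of $C$ to it is $(v\cdot C-|e_C(L_{\alpha,l})|)_+$. Therefore $|e_C(L_{\alpha,l})|\geq v\cdot C-4E$ for every $C$.

Let $N_{\alpha,l}$ be the square of bi-degrees whose entries differ from those of $L_{\alpha,l}$ by at most $\rho/16$. On $N_{\alpha,l}$, every $e_C$ has constant sign and $|e_C|\geq\rho/16-4E\geq E$. Let $G_{\alpha,l}$ be the union of the components having positive excess there. Lemma \ref{lem:horace}(2), with $D$ empty, and \eqref{eq:chamber} give
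\begin{equation}\label{eq:phi}
\varphi_{G_{\alpha,l}}=\varphi_{\alpha,l}
\end{equation}
on $N_{\alpha,l}$. Both sides are affine, so they agree everywhere. In particular, $G_{\alpha,l}$ has bi-degree $\gamma_{\alpha,l}$.

\smallskip
{\it Step 3: the lines and the curves.} The curve $G_{\alpha,k}$ consists of $n-\alpha$ vertical lines. The excess of a vertical line depends only on $j$, and it decreases with $j$. So there are distinct vertical lines $V_1,\ldots,V_n$ such that, for every $l$, the vertical components of $G_{\alpha,l}$ are $V_{\alpha+1},\ldots,V_n$. Each $V_\alpha$ contains a point of $Z$, so it lies over a point $p_\alpha\in\PP^1(K)$.

Since $L_{\alpha,l}-L_{\alpha,l-1}=(\rho,0)$, we have $G_{\alpha,l}\subset G_{\alpha,l-1}$. The difference has bi-degree $(2,2)$. It has no vertical component, and by Step 1 it has no horizontal one. So it is admissible. The excess of each of its components depends only on $|L|$, and hence the difference is a curve $D_l$ independent of $\alpha$. Thus
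$$G_{\alpha,l}=V_{\alpha+1}+\ldots+V_n+D_{l+1}+\ldots+D_k.$$

\smallskip
{\it Step 4: divisors on $D_l$.} Fix $l\geq1$. Put $D=D_l$, $Y_\alpha=\Res_{G_{\alpha,l}}(\XX)\cap D$ and $\caF_\alpha(L)=\caI_{Y_\alpha,D}(L-\gamma_{\alpha,l})$. Suppose that
\begin{equation}\label{eq:range}
|j-j_\alpha|\leq\rho/16,\qquad\sigma_{l-1}\leq|L|\leq\sigma_l.
\end{equation}
The bi-degree $(\sigma_l-j,j)$ lies in $N_{\alpha,l}$, and $(\sigma_{l-1}-j,j)$ lies in $N_{\alpha,l-1}$. Excesses do not increase with $i$. So Lemma \ref{lem:horace}(2) applies at $L$, with $G=G_{\alpha,l}$ and this $D$. By \eqref{eq:wall} and \eqref{eq:phi},
$$\chi(\caF_\alpha(L))=\chi_{\alpha,l}(L),\qquad h^1(\caF_\alpha(L))=\big(-\chi_{\alpha,l}(L)\big)_++\varepsilon_{\alpha,l}(L).$$
The first equality means that
\begin{equation}\label{eq:length}
\deg Y_\alpha=2T_l-t_{\alpha,l}\qquad\text{for all }\alpha.
\end{equation}

Now let $t_{\alpha,l}$ be even. Choose $L$ with $\varepsilon_{\alpha,l}(L)=1$ and $|j-j_\alpha|\leq1$. The four bi-degrees $L+r(1,-1)$, for $r=0,\ldots,3$, satisfy \eqref{eq:range}. The corresponding sheaves $\caF_\alpha(L)\otimes\eta^r$ have $\chi=0$, and their $h^0$ equals $1,0,1,0$. By Lemma \ref{lem:admissible}(3), both $\caF_\alpha(L)$ and $\caF_\alpha(L)\otimes\eta^2$ are trivial. Hence $\eta^2$ is trivial, $Y_\alpha$ is a Cartier divisor, and
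\begin{equation}\label{eq:class}
\caO_D(Y_\alpha)\cong\caO_D(T_l,-t_{\alpha,l}/2).
\end{equation}

\smallskip
{\it Step 5: the involutions.} We have $Y_{\alpha-1}\subset Y_\alpha$, with equality away from $V_\alpha$. By \eqref{eq:length}, the colength is one if $\alpha$ belongs to the $l$-th sextuple, and zero otherwise.

Let $\beta<\beta'$ be a pair of this sextuple. The numbers $t_{\beta-1,l}$ and $t_{\beta',l}$ are even and differ by two. So $Y_{\beta'}-Y_{\beta-1}$ is an effective Cartier divisor, consisting of one point on $V_\beta$ and one point on $V_{\beta'}$. By \eqref{eq:class}, its class is $\caO_D(0,1)$. By Lemma \ref{lem:admissible}(1), it is cut out by a horizontal line. The equation of $D$ restricts on this line to the binary quadric with roots $p_\beta$ and $p_{\beta'}$.

By Lemma \ref{lem:admissible}(2), the quadrics of the three pairs are linearly dependent. By Lemma \ref{lem:inv}, the points $p_1,\ldots,p_n$ form a realization.
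\end{proof}

\begin{theorem}\label{thm:fat}
Let $m\geq1$ and let $\caE$ be a finite system of polynomial equations with integer coefficients. In time polynomial in $m$ and in the size of $\caE$, one can construct an integer $s$, a finite set $W\subset\NN^2$ and a function $h\colon W\to\ZZ$ such that, for every infinite field $K$, the following are equivalent:
\begin{enumerate}
\item $\caE$ has a solution in $K$;
\item there is a set $Z$ of $s$ points in $(\PP^1\times\PP^1)(K)$ with $\HF_{mZ}=h$ on $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:staudt}, \ref{prop:model} and \ref{prop:converse}. All the constants are bounded by polynomials in $m$, $n$ and $k$.
\end{proof}

\section{Simple points}\label{sec:simple}

Let $m=1$. We show that the whole Hilbert function of a general model is independent of the realization and of the field. The lines $U_l$ and $R_l$ were introduced for this purpose. When one entry of the bi-degree is small, one of these two lines is a fixed component, and removing it frees the remaining points of $D_l$ from condition \eqref{eq:abel}.

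\begin{proposition}\label{prop:all}
There is a polynomial-time procedure which, from the system of involutions and a bi-degree $L\in\{0,\ldots,s\}^2$, computes an integer. This integer equals $\dim(I_Z)_L$ for a general model $Z$ of any realization over any infinite field.
\end{proposition}

\begin{proof}
In each of three cases we apply Lemma \ref{lem:rado}, and we evaluate each of its terms from the incidences listed in Section \ref{sec:construction}. Every line of the model carries at least $\rho$ points. A space of forms with a negative degree is zero.

\smallskip
{\sc [Case $j\leq\rho/2$]} All the lines $V_\alpha$ and $U_l$ are fixed components. We remove them, together with their points. Since $Q_l$ has been removed, what remains is the set $Z^0=\{Q'_1,\ldots,Q'_k\}$ and general points on the curves $C_l$, $C_l'$, $R_l$.

The points of $Z^0$ are general in $\PP^1\times\PP^1$, because the $g_l$ are general. So, for every $\Sigma$ and every $L'$,
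$$\dim(I_{Z^0\setminus\Sigma})_{L'}=\big(\dim S_{L'}-|Z^0\setminus\Sigma|\big)_+.$$

\smallskip
{\sc [Case $i\leq\rho/2<j$]} All the lines $R_l$ are fixed components, and we remove them with their points. Since $Q_l'$ has been removed, what remains is the set $Z^0$, made of the marked points and the $Q_l$, and general points on the curves $C_l$, $C'_l$, $V_\alpha$, $U_l$.

The bi-degrees $(i',j')$ occurring in Lemma \ref{lem:rado} have $j'\geq\rho/2-B\geq7k=|Z^0|$. In such a bi-degree, distinct horizontal lines through points of $Z^0$ can be treated independently. So, if $i'\geq0$, the set $Z^0\setminus\Sigma$ imposes exactly
$$\sum_R\min\{|R\cap(Z^0\setminus\Sigma)|,\,i'+1\}$$
conditions, the sum running over the horizontal lines $R$. Two points of $Z^0$ lie on the same $R$ only if they form a marked pair, so this number is known.

\smallskip
{\sc [Case $i,j>\rho/2$]} Take $Z^0=Z\cap(D_1\cup\ldots\cup D_k)$, and let $\mathcal C$ consist of all the lines $V_\alpha$, $U_l$, $R_l$. Fix $\Sigma\subset\mathcal C$, put $L'=L-\deg\Sigma$, and choose $l$ with $T_l$ nearest to $|L'|$. Lemma \ref{lem:horace}(2) applies to $Z^0\setminus\Sigma$ on the curve $D_1+\ldots+D_k$, with $D=D_l$ and $G=D_{l+1}+\ldots+D_k$. The term $\varphi_G(L')$ depends only on numbers of points. By \eqref{eq:abel},
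$$\caF\cong\caO_{D_l}\big(L'-G-(T_l,0)\big)\otimes\caO_{D_l}(\Theta),$$
where $\Theta$ is the sum of the points of $Z\cap D_l$ lying on $\Sigma$. By Lemma \ref{lem:reducible}, it only remains to decide whether $\caF$ is trivial when both of its degrees are zero.

If $\Theta$ contains $Q_l$ or $Q'_l$, then $\caF$ is non-trivial. Indeed, these are general points of $C_l$, independent of each other and of the marked points.

Otherwise $\Theta$ consists of marked points, with equally many on $C_l$ and on $C_l'$. Each complete pair has class $\caO_{D_l}(0,1)$. As there are only three pairs, discarding the complete ones leaves either nothing, or a divisor $P+P'$ whose points come from different pairs. In the first case $\caF$ is a known power of $\eta$, which has order two. In the second case, triviality of $\caF$ would put $P+P'$ in the class $\caO_{D_l}(0,1)$ or $\caO_{D_l}(1,0)$. This is impossible by Lemma \ref{lem:admissible}(1), since $P$ and $P'$ differ in both coordinates.

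\smallskip
Finally, we bound the number of sets $\Sigma$ to be examined. Suppose that $C\in\Sigma$ and $\widetilde C\notin\Sigma$ have the same bi-degree, and that $\nu_{\widetilde C}\geq\nu_C+\rho/2$. Exchanging them changes $Z^0\setminus\Sigma$ by at most $8k<\rho/2$ points, so it increases the expression in Lemma \ref{lem:rado}. Thus, among the curves of each bi-degree, a maximizing $\Sigma$ contains those with the most points, up to one choice between some $C_l$ and $C_l'$. There are polynomially many such sets, and the procedure takes the maximum over them.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $\caE$ be a finite system of polynomial equations with integer coefficients. In polynomial time, one can construct an integer $s$ and a table $H$ such that, for every infinite field $K$, the system $\caE$ has a solution in $K$ if and only if $H$ is the Hilbert function of a set of $s$ points in $(\PP^1\times\PP^1)(K)$.
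\end{theorem}

\begin{proof}
Take the system of involutions given by Proposition \ref{prop:staudt}. Note that $W\subset\{0,\ldots,s\}^2$, since $s\geq4M$. Define $H=h$ on $W$. At the other bi-degrees of the table, define $H(L)$ to be $\dim S_L$ minus the integer of Proposition \ref{prop:all}.

If $\caE$ has a solution in $K$, a general model has Hilbert function $H$, by Propositions \ref{prop:model} and \ref{prop:all}. The converse follows from Proposition \ref{prop:converse}.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\mathcal P$ be a finite set of primes. There is a function which is the Hilbert function of a set of points over an infinite field $K$ exactly when $\operatorname{char}K\in\mathcal P$. There is another which is one exactly when $\operatorname{char}K\notin\mathcal P$. For every $m\geq1$ and every prime $p$, some function $\HF_{mZ}$ occurs in characteristic $p$ and in no other characteristic.
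\end{corollary}

\begin{proof}
Let $N$ be the product of the primes in $\mathcal P$, and apply Theorem \ref{thm:simple} to the equations $N=0$ and $N\xi=1$. For the last statement, apply Theorem \ref{thm:fat} to the equation $p=0$, and take the Hilbert function of any resulting scheme over $\overline{\mathbb F}_p$. This function determines $s$, because its eventual value is $s\binom{m+1}2$.
\end{proof}

\begin{corollary}\label{cor:NP}
Let $K$ be an infinite field. The following problems reduce to each other in polynomial time:
\begin{enumerate}
\item decide whether a table is the Hilbert function of $s$ points in $(\PP^1\times\PP^1)(K)$;
\item decide whether a system of polynomial equations over $\ZZ$ has a solution in $K$.
\end{enumerate}
In particular, problem {\rm(1)} is NP-hard.
\end{corollary}

\begin{proof}
Theorem \ref{thm:simple} reduces (2) to (1). Conversely, since $K$ is infinite, we may look for the points in an affine chart. Their distinctness is expressed by equations in auxiliary unknowns. So is the condition that an evaluation matrix $N$ has rank $r$, which we write as $N_1NN_2=\operatorname{diag}(I_r,0)$ with $N_1,N_2$ invertible. The resulting system has polynomial size.

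Boolean satisfiability reduces to (2), by means of the equations $\xi^2=\xi$ and one product for each clause.
\end{proof}

\begin{corollary}\label{cor:Q}
Fix $m\geq1$. There is an algorithm recognizing the functions $\HF_{mZ}$, for $Z\subset(\PP^1\times\PP^1)(\QQ)$, if and only if there is an algorithm deciding whether a system of polynomial equations over $\ZZ$ has a rational solution.
\end{corollary}

\begin{proof}
The Hilbert function of $s$ points of multiplicity $m$ is bounded by $N=s\binom{m+1}2$, and it is determined by its values on $\{0,\ldots,N\}^2$. So there is a finite, computable list of candidates with eventual value $N$ that extend the function $h$ of Theorem \ref{thm:fat}. Testing each of them decides whether $\caE$ has a rational solution. The other implication follows as in Corollary \ref{cor:NP}, with matrices of jets in place of evaluation matrices.
\end{proof}

\appendix
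\section{Other multiprojective spaces}

The classification problem is usually posed for all products of projective spaces \cite{VT02}. Together with \cite{GMR83}, the next result shows that a Macaulay-type answer exists exactly when there is a single factor.

\begin{proposition}
Theorem \ref{thm:simple} holds with $\PP^1\times\PP^1$ replaced by any fixed product $\PP^{n_1}\times\ldots\times\PP^{n_t}$, where $t\geq2$ and all $n_r\geq1$.
\end{proposition}

\begin{proof}
Let $H$ be given by Theorem \ref{thm:simple}. We may reset $H(1,0)=H(0,1)=2$ and $H(0,0)=1$, since these values hold for every model and these bi-degrees are not in $W$. Put $\widetilde H(i_1,\ldots,i_t)=H(i_1,i_2)$.

If a set of points has Hilbert function $\widetilde H$, then its first two projections span lines and each of its other projections is a single point. So it lies in a linearly embedded $\PP^1\times\PP^1$ defined over $K$, where it has Hilbert function $H$. Conversely, such an embedding turns a set with Hilbert function $H$ into a set with Hilbert function $\widetilde H$.
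\end{proof}

\end{document}
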